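\documentclass{amsart}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Regular subspaces of stable processes: a short proof]{Regular subspaces of symmetric stable processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular subspace arises by shrinking the domain of a Dirichlet form without losing regularity. Qian, Ying and Zheng showed that for the symmetric $\alpha$-stable process on the line, the domain can be strictly shrunk exactly when $1\le\alpha\le 2$. We give a short proof based on truncation and weak convergence, with no Hardy inequality and no potential theory. The same proof shows that a symmetric L\'evy process on the line has a proper regular subspace exactly when its paths have infinite variation.
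\end{abstract}

\maketitle

\section{Introduction}

Dirichlet spaces go back to Beurling and Deny \cite{BD}. Their link with probability is Fukushima's theorem \cite{F}, which attaches a symmetric Hunt process to every regular Dirichlet form; the standard reference is \cite{FOT}. We work on $L^2=L^2(\IR,\mathrm{d}x)$ and write $C_c$ for the compactly supported continuous functions on $\IR$. The domain $\FF$ of a Dirichlet form $(\EE,\FF)$ is a Hilbert space with inner product $\EE_1=\EE+(\cdot,\cdot)_{L^2}$. The form is \emph{regular} when $\FF\cap C_c$ is dense in this Hilbert space and uniformly dense in $C_c$. A \emph{regular subspace} of such a form is a closed linear subspace $\GG\subset\FF$ for which $(\EE,\GG)$ is again a regular Dirichlet form on $L^2$. It is \emph{proper} if $\GG\ne\FF$.

The first proper regular subspaces were found by Fang, Fukushima and Ying \cite{FFY}, who classified those of linear Brownian motion by scale functions. For general one-dimensional diffusions, see Li, Sun and Ying \cite{LSY}. Among jump processes both behaviours occur. Li and Ying showed that symmetric compound Poisson processes have no proper regular subspace \cite{LYkill}, and used traces to produce a pure jump form that has one \cite{LYext}.

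This paper concerns the symmetric $\alpha$-stable process on $\IR$, $0<\alpha\le2$. Its Dirichlet form is the regular form
\[
\FF=H^{\alpha/2}=\Big\{u\in L^2:\int_\IR\abs{\widehat u(\xi)}^2\abs{\xi}^\alpha\dd\xi<\infty\Big\},\qquad
\EE(u,v)=\int_\IR\widehat u(\xi)\overline{\widehat v(\xi)}\,\abs{\xi}^\alpha\dd\xi,
\]
where $\widehat u$ is the unitary Fourier transform. For $\alpha<2$, Plancherel's theorem gives, for every $u\in L^2$,
\begin{equation}\label{energy}
\EE(u,u)=\frac12\int_\IR\int_\IR\big(u(x+h)-u(x)\big)^2\dd x\,\nu(\mathrm{d}h),
\end{equation}
where $\nu(\mathrm{d}h)=C_\alpha\abs{h}^{-1-\alpha}\dd h$ with $C_\alpha>0$, and both sides are infinite if $u\notin\FF$. Our aim is a simple proof of the main theorem of Qian, Ying and Zheng \cite[Theorem 1.1]{QYZ}.

\begin{theorem}\label{main}
Let $0<\alpha\le 2$. The Dirichlet form of the symmetric $\alpha$-stable process on $\IR$ admits a proper regular subspace if and only if $\alpha\ge1$.
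\end{theorem}

The proof also settles the question for all symmetric L\'evy processes on the line.

\begin{theorem}\label{levy}
The Dirichlet form of a symmetric L\'evy process on $\IR$ admits a proper regular subspace if and only if the paths of the process have infinite variation.
\end{theorem}

The `only if' part of Theorem \ref{levy} is stated in \cite[Theorem 7.2]{QYZ}. The `if' part is obtained in \cite[Corollary 7.3]{QYZ} when the characteristic exponent grows at least linearly, and appears to be new without that assumption.

Let us compare the two proofs of Theorem \ref{main}. For $\alpha<1$ we keep the plan of \cite{QYZ}, which is to show that a regular subspace contains the indicators of intervals. There, a cut-off function is made monotone on each side by taking running infima, and a fractional Hardy inequality controls the energy along the way. We discretize the running infimum into an average of indicators, whose norm is controlled by the triangle inequality. Our device of hiding its jumps under a truncation is adapted from Step 2 of the proof of \cite[Lemma 2.2]{QYZ}.

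For $\alpha\ge1$ we use, as in \cite{FFY} and \cite[Section 6]{QYZ}, functions that vary only on a thin dense open set. Building such a set from small intervals around a dense sequence is the classical Swiss cheese construction; see \cite[Section 4.2]{HM}. In \cite{QYZ}, properness follows from the duality between $H^{\alpha/2}$ and $H^{1-\alpha/2}$, a criterion in terms of capacity, and estimates for the capacity of intervals. We choose the intervals one at a time by weak compactness, and need only the fact that functions in $\FF$ cannot jump. The descriptions of regular subspaces by scale functions in \cite[Theorems 1.2 and 1.3]{QYZ} are neither used nor reproved here.

Section \ref{pre} contains the one lemma needed for $\alpha<1$. The two halves of Theorem \ref{main} are proved in Sections \ref{onlyif} and \ref{ifpart}, and Theorem \ref{levy} in Section \ref{general}.

\subsection*{Notation}
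We write $\norm{u}=\EE_1(u,u)^{1/2}$. Closures, distances, orthogonality and weak convergence refer to the Hilbert space $\FF$ unless otherwise stated. A \emph{contraction} is a $1$-Lipschitz map $\phi:\IR\to\IR$ with $\phi(0)=0$. Two standard facts will be used.
\begin{enumerate}[(A)]
\item A closed, densely defined, non-negative symmetric form on $L^2$ is a Dirichlet form if and only if, for every contraction $\phi$ and every $u$ in its domain, $\phi(u)$ is in the domain and $\EE(\phi(u),\phi(u))\le\EE(u,u)$; see \cite[Theorem 1.4.1]{FOT}. In that case $\norm{\phi(u)}\le\norm{u}$.
\item A bounded sequence in $\FF$ that converges to $u$ in $L^2$ converges weakly to $u$ in $\FF$. Indeed, $u$ is its only possible weak limit point.
\end{enumerate}

\section{A preliminary lemma}\label{pre}

Let $\GG$ be a regular subspace. It contains cut-off functions: if $K$ is compact and $U\supset K$ is open, then
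\begin{equation}\label{cutoff}
1_K\le\varphi\le 1_U\quad\text{for some }\varphi\in\GG\cap C_c.
\end{equation}
To see this, take $u\in C_c$ with $1_K\le u\le 1_U$ and $v\in\GG\cap C_c$ with $\abs{v-3u}<1$, and put $\varphi=(v-1)^+\wedge1$.

The lemma says that a staircase built from a cut-off function lies in $\GG$, up to a small explicit error.

\begin{lemma}\label{stair}
Let $g\in\GG\cap C_c$ satisfy $0\le g\le1$ and $g=1$ on $[a,b]$, and let $n\ge1$. For $0\le k<n$, let $I_k$ be the component of $\{g>k/n\}$ that contains $[a,b]$. Put
\[
S_n=\frac1n\sum_{k=0}^{n-1}1_{I_k},\qquad r_n=(g-S_n)\wedge\frac1n .
\]
Then $\abs{r_n}\le\frac1n1_{\{g>0\}}$ and $S_n+r_n\in\GG$.
\end{lemma}

\begin{proof}
The $I_k$ are bounded open intervals, decreasing in $k$. If $S_n(x)=m/n$ with $m\ge1$, then $x\in I_{m-1}$, so $g(x)>(m-1)/n$. Hence $g-S_n\ge-1/n$ everywhere. Since $S_n$ vanishes where $g$ does, the bound on $r_n$ follows.

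Let $x$ be an endpoint of $I_k$. Then $g(x)=k/n$, and $x\in I_j$ exactly when $j<k$. Thus $S_n(x)=g(x)$, and $x$ belongs to
\[
V=\{g<S_n+1/n\}.
\]
This set is open, because $S_n$ is lower semicontinuous. By \eqref{cutoff} there are $\varphi_k\in\GG$ with $1_{\overline{I_k}}\le\varphi_k\le1_{I_k\cup V}$. Their average $T=\frac1n\sum_k\varphi_k\in\GG$ satisfies $T\ge S_n$ on $V$ and $T=S_n$ off $V$. So $g\wedge(S_n+1/n)$ and $g\wedge(T+1/n)$ agree off $V$, and both equal $g$ on $V$. Therefore
\[
S_n+r_n=g\wedge\Big(S_n+\frac1n\Big)=g\wedge\Big(T+\frac1n\Big)=T+(g-T)\wedge\frac1n,
\]
which belongs to $\GG$ by (A).
\end{proof}

\section{Proof of the `only if' part of Theorem \ref{main}}\label{onlyif}

Let $\alpha<1$. By \eqref{energy}, the indicator of an interval of length $\ell$ has norm
\begin{equation}\label{omega}
\omega(\ell)=\Big(\ell+\int_\IR(\ell\wedge\abs{h})\,\nu(\mathrm{d}h)\Big)^{1/2}.
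\end{equation}
This is finite, and it decreases to $0$ as $\ell\downarrow0$. Let $\GG$ be a regular subspace and let $w\in\FF$ be orthogonal to $\GG$. We have to show that $w=0$.

\smallskip
\textbf{Step 1}: \emph{$w$ is orthogonal to every $1_{[a,b]}$.} Fix $\rho>0$. By \eqref{cutoff}, choose $g\in\GG\cap C_c$ with $1_{[a,b]}\le g\le1_{(a-\rho,b+\rho)}$, and let $I_k$, $S_n$, $r_n$ be as in Lemma \ref{stair}. Each $I_k\setminus[a,b]$ consists of two intervals of length at most $\rho$. Averaging over $k$ gives
\[
\norm{S_n-1_{[a,b]}}\le2\omega(\rho)\quad\text{for all }n.
\]
By (A), $\norm{r_n}\le\norm{g-S_n}$, so $(r_n)$ is bounded in $\FF$. It tends to $0$ in $L^2$ by Lemma \ref{stair}, and hence weakly by (B). Since $S_n+r_n\in\GG$,
\begin{align*}
\abs{\EE_1(w,1_{[a,b]})}&=\abs{\EE_1(w,1_{[a,b]}-S_n-r_n)}\\
&\le2\omega(\rho)\norm{w}+\abs{\EE_1(w,r_n)}.
\end{align*}
Letting $n\to\infty$ and then $\rho\downarrow0$, we get $\EE_1(w,1_{[a,b]})=0$.

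\smallskip
\textbf{Step 2}: \emph{$w=0$.} This is Wiener's classical argument on translates. Put $\chi=1_{[0,1]}$. The function $W(\xi)=(1+\abs{\xi}^\alpha)\,\widehat w(\xi)\overline{\widehat\chi(\xi)}$ is integrable by the Cauchy--Schwarz inequality, and Step 1 gives
\[
\int_\IR e^{it\xi}\,W(\xi)\dd\xi=\EE_1(w,1_{[t,t+1]})=0\quad\text{for all }t\in\IR.
\]
So $W=0$ a.e. As $\widehat\chi$ has only countably many zeros, $w=0$. Thus $\GG=\FF$.\qed

\section{Proof of the `if' part of Theorem \ref{main}}\label{ifpart}

Let $1\le\alpha\le2$. Then functions in $\FF$ cannot jump, in the following sense.
\begin{enumerate}
\item[(J)] If $u\in\FF$ equals $c$ a.e.\ on $(q-\delta,q)$ and $c'$ a.e.\ on $(q,q+\delta)$ for some $\delta>0$, then $c=c'$.
\end{enumerate}
For $\alpha=2$ this holds because functions in $H^1$ have continuous versions. For $\alpha<2$, restricting \eqref{energy} to $0<h<\delta$ and $q-h<x<q$ gives
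\begin{equation}\label{jump}
\EE(u,u)\ge\frac{(c-c')^2}{2}\int_{(0,\delta)}h\,\nu(\mathrm{d}h),
\end{equation}
and the last integral is infinite.

For $A\subset\IR$, define
\[
\FF[A]=\{u\in\FF:u\text{ is a.e.\ constant on each interval disjoint from }A\}.
\]
This is a closed linear subspace of $\FF$, stable under contractions. It increases with $A$, and $\FF[\emptyset]=\{0\}$.

\begin{lemma}\label{hole}
Let $f\in\FF$ and $A\subset\IR$ satisfy $\dist(f,\FF[A])>1$. Then every $q\in\IR$ lies in an open interval $J$ such that $\dist(f,\FF[A\cup J])>1$.
\end{lemma}

\begin{proof}
Suppose not, and put $J_k=(q-1/k,q+1/k)$. Then there are $u_k\in\FF[A\cup J_k]$ with $\norm{f-u_k}\le1$. Let $u$ be the weak limit of a subsequence, so that $\norm{f-u}\le1$. The spaces $\FF[A\cup J_k]$ are weakly closed and decrease in $k$, so $u$ lies in all of them.

Let $I$ be an interval disjoint from $A$. For each $k$, the function $u$ is a.e.\ constant on each component of $I\setminus J_k$. Hence it is a.e.\ constant on $I\cap(-\infty,q)$ and on $I\cap(q,\infty)$. If both sets are non-empty, the two constants agree by (J). Thus $u\in\FF[A]$, which contradicts $\dist(f,\FF[A])>1$.
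\end{proof}

Fix $f\in\FF$ with $\norm{f}>1$, and enumerate the rationals as $q_1,q_2,\dots$. Starting from $G_0=\emptyset$, Lemma \ref{hole} yields open sets $G_1\subset G_2\subset\cdots$ with $q_n\in G_n$ and $\dist(f,\FF[G_n])>1$. Consider the linear space
\[
\CC=C_c\cap\bigcup_{n\ge1}\FF[G_n],
\]
and let $\GG$ be its closure. Then $\dist(f,\GG)\ge1$, so $\GG\ne\FF$. It remains to check that $\GG$ is a regular subspace.

Take a compactly supported step function whose jumps are at rational points, and replace each jump by a linear ramp over a short interval around it. If the ramps are short enough, they all lie over one $G_n$. The resulting function is Lipschitz with compact support, so it belongs to $H^1\subset\FF$, and hence to $\CC$. By uniform continuity, every element of $C_c$ is a uniform limit of such functions, with supports in a fixed compact set. Thus $\CC$ is uniformly dense in $C_c$ and dense in $L^2$.

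Finally, let $u\in\GG$ and let $\phi$ be a contraction. Choose $u_k\in\CC$ converging to $u$. The functions $\phi(u_k)\in\CC$ are bounded in $\FF$ and converge to $\phi(u)$ in $L^2$, hence weakly by (B). So $\phi(u)\in\GG$. By (A), $(\EE,\GG)$ is a Dirichlet form, and it is regular because $\CC\subset\GG\cap C_c$. This completes the proof of Theorem \ref{main}.\qed

\section{Extension to L\'evy processes}\label{general}

Consider a symmetric L\'evy process on $\IR$ with characteristic exponent
\[
\psi(\xi)=\frac\sigma2\xi^2+\int_\IR(1-\cos\xi h)\,\nu(\mathrm{d}h).
\]
Here $\sigma\ge0$, and $\nu$ is now any symmetric measure on $\IR\setminus\{0\}$ that integrates $1\wedge h^2$. Its Dirichlet form is the regular form obtained by replacing $\abs{\xi}^\alpha$ with $\psi(\xi)$ in the definition of $(\EE,\FF)$; see \cite[Example 1.4.1]{FOT}. We have $H^1\subset\FF$, with equality if $\sigma>0$, and \eqref{energy} holds if $\sigma=0$. By \cite[Theorem 21.9]{Sato}, the paths a.s.\ have finite variation on bounded time intervals if
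\begin{equation}\label{fv}
\sigma=0\quad\text{and}\quad\int_\IR(1\wedge\abs{h})\,\nu(\mathrm{d}h)<\infty,
\end{equation}
and otherwise they a.s.\ have infinite variation on every time interval.

\begin{proof}[Proof of Theorem \ref{levy}]
Suppose that \eqref{fv} holds. Then the function $\omega$ in \eqref{omega} is finite, and it decreases to $0$ as $\ell\downarrow0$ by dominated convergence. Sections \ref{pre} and \ref{onlyif} used $\alpha<1$ only through this property. With $1+\psi(\xi)$ in place of $1+\abs{\xi}^\alpha$ in Step 2, they show that $\FF$ is the only regular subspace.

Suppose that \eqref{fv} fails. If $\sigma>0$, then (J) holds because $\FF=H^1$. If $\sigma=0$, then $\int_{(0,\delta)}h\,\nu(\mathrm{d}h)=\infty$ for every $\delta>0$, and (J) follows from \eqref{jump}. Section \ref{ifpart} used only (J) and the inclusion $H^1\subset\FF$, so it yields a proper regular subspace.
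\end{proof}

\begin{remark}
Take $\sigma=0$ and $\nu(\mathrm{d}h)=1_{\{\abs{h}<1/2\}}\,h^{-2}\big(\log(1/\abs{h})\big)^{-1}\dd h$. Then \eqref{fv} fails, so a proper regular subspace exists. On the other hand, by dominated convergence,
\[
\frac{\psi(\xi)}{\abs{\xi}}=\int_{\abs{t}<\abs{\xi}/2}\frac{1-\cos t}{t^2\log(\abs{\xi}/\abs{t})}\dd t\longrightarrow0\quad\text{as }\abs{\xi}\to\infty.
\]
This process is therefore not covered by \cite[Corollary 7.3]{QYZ}.
\end{remark}

\end{document}
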